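\documentclass[reqno, a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\bSpec}{\mathbf{Spec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Leff}{Leff}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\RevEt}{RevEt}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
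\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\setlist[enumerate]{label={\upshape(\alph*)}, ref=(\alph*)}
\numberwithin{equation}{section}

\title{A short proof of the Lefschetz theorems for tame coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esnault and Kindler extended Grothendieck's Lefschetz theorems to the tame
fundamental group of $X\setminus D$, where $X$ is a regular projective variety and
$D$ is a strict normal crossings divisor. We give a short proof. Tame coverings of
$X\setminus D$ are the same as graded finite \'etale algebras over explicit graded
sheaves of algebras on $X$. Their homogeneous pieces are vector bundles, so
Grothendieck's argument for $D=0$ can be run one degree at a time. Neither tame
coverings of formal schemes nor excellence play a role, and $X$ may be any regular
noetherian scheme over a field.
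\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed subscheme of a noetherian scheme $X$, with ideal sheaf $\cI$,
and let $Y_m$ be the subscheme defined by $\cI^m$, for $m\ge 1$. A vector bundle on
the formal completion $X_Y$ is a compatible system of vector bundles on the $Y_m$.
Grothendieck's condition $\Lef(X,Y)$ \cite[X.2]{SGA2} says that
\begin{equation}\label{eq:lef}
  \Hom_U(E,F)\longrightarrow \varprojlim_m \Hom_{Y_m}(E|_{Y_m},F|_{Y_m})
\end{equation}
is bijective for all open sets $U\supset Y$ and all vector bundles $E,F$ on $U$.
(It is usually stated for sections; apply it to $E^\vee\otimes F$.) The condition
$\Leff(X,Y)$ says that $\Lef(X,Y)$ holds and that each vector bundle on $X_Y$
extends to some such $U$.

Suppose now that $X$ is a regular connected noetherian scheme over a field $k$,
that $D\subset X$ is a strict normal crossings divisor, and that $Y$ is regular,
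connected and transversal to $D$ (Definition~\ref{defn:transversal}). A geometric
point $\bar y$ of $Y\setminus D$ gives a homomorphism
\begin{equation}\label{eq:main}
  \pi_1^{\tame}(Y\setminus D,\bar y)\longrightarrow
  \pi_1^{\tame}(X\setminus D,\bar y)
\end{equation}
between the groups classifying the coverings which are tame along $D\cap Y$ and
along $D$. We prove the following.

\begin{Theorem}\label{thm:main}
Let $X$, $D$ and $Y$ be as above.
\begin{enumerate}
\item Under $\Lef(X,Y)$, the homomorphism \eqref{eq:main} is surjective.
\item Under $\Leff(X,Y)$, it is bijective, provided that $Y$ meets every nonzero
effective divisor on $X$.
\end{enumerate}
\end{Theorem}

For $D=0$ this is due to Grothendieck \cite[X]{SGA2}. For $X$ projective over $k$
it is the main theorem of Esnault and Kindler \cite[Thm.~1.1]{EK}. The standard
example is a hyperplane section $Y$, with $\dim X\ge 2$ in (a) and $\dim X\ge 3$
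in (b). The transversality hypothesis is discussed in Section~\ref{sec:comments}.

The proof in \cite{EK} rests on the theory of tame coverings of formal schemes of
Grothendieck and Murre. A tame covering is lifted from $Y$ to $X_Y$ by
\cite[Thm.~4.3.2]{GM}, and is algebraized using its flatness
\cite[Cor.~2.3.5]{GM}. The algebraization is shown to be normal by means of
Valabrega's theorem on the excellence of completions \cite[\S4]{EK}, and then to
be tame by \cite[Cor.~4.1.5]{GM}. For algebraically closed $k$, a second approach,
through regular singular stratified bundles, is indicated in \cite[\S1]{EK}.

\medskip

We use none of these results. Instead we remove the ramification before lifting
anything. A global Kummer covering of $X$ branched exactly along $D$ need not
exist, but there is an explicit substitute $T\to X$, on which a torus acts. Tame
coverings become equivariant \emph{\'etale} coverings of $T$. These lift to
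thickenings for the usual reason, and their weight spaces are vector bundles on
$X$, to which $\Lef$ and $\Leff$ apply as they stand. The only property to be
checked after algebraization is \'etaleness. The proof needs three classical facts
(Theorem~\ref{thm:classical}) and the local criterion of flatness.

\medskip

The construction of $T$ is not new. Its coordinate ring is a graded algebra of the
kind studied by Demazure \cite{Dem}, and its quotient by the torus is the root
stack of \cite{AGV, Cad}. Sheaves on root stacks are described as graded modules by
Borne and Vistoli \cite{BV}. Proposition~\ref{prop:dictionary}, which we prove
directly, is a version without stacks of the description of tame coverings by
Borne \cite[\S3]{Bor} and by Lieblich and Olsson \cite[Appendix~A]{LO}. Lieblich
and Olsson combine it with infinitesimal lifting and the existence theorem to study
specialization, and theirs is the closest argument known to us. The transport of an
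algebra structure by $\Lef$ and the final appeal to purity are as in
\cite[X]{SGA2} and \cite[\S5]{EK}. What we add is the degreewise use of $\Lef$ and
$\Leff$ in Proposition~\ref{prop:lifting}, and the resulting proof of
Theorem~\ref{thm:main}.

\medskip

Section~\ref{sec:tame} fixes definitions and states the classical facts.
Section~\ref{sec:equivariant} constructs $T$, and Section~\ref{sec:lifting} lifts
its equivariant coverings from $Y$ to a neighborhood. Theorem~\ref{thm:main} is
deduced in Section~\ref{sec:proof}.

\section{Tame coverings}\label{sec:tame}

From now on $X$ is a regular connected noetherian $k$-scheme and
$D=D_1+\dots+D_r$ is a sum of distinct prime divisors on $X$. For a subscheme
$S\subset X$ we put $S^\circ=S\setminus D$. A \emph{covering} is a finite \'etale
morphism, and $\RevEt(Z)$ is the category of coverings of a scheme $Z$.

\begin{Definition}\label{defn:transversal}
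A subscheme $S\subset X$ is \emph{transversal to $D$} if it is regular and if, for
each $s\in S$, local equations of the $D_i$ passing through $s$ restrict to part of
a regular system of parameters of $\cO_{S,s}$. The divisor $D$ has \emph{strict
normal crossings} if $X$ itself is transversal to $D$. We assume this throughout.
\end{Definition}

\begin{Definition}\label{defn:tame}
Let $S$ be transversal to $D$. A covering of $S^\circ$ is \emph{tame} if, for each
generic point $\eta$ of $D\cap S$, it is tamely ramified over the discrete
valuation ring $\cO_{S,\eta}$. This means that the ramification indices are
invertible in $k$ and the residue field extensions are separable. We denote by
$\Rev^D(S)\subset\RevEt(S^\circ)$ the full subcategory of tame coverings. For
$n\ge1$ invertible in $k$, we denote by $\Rev^D_n(S)$ the full subcategory of those
whose ramification indices all divide $n$.
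\end{Definition}

For connected $S$, the group $\pi_1^{\tame}(S^\circ,\bar y)$ is the fundamental
group of the Galois category $\Rev^D(S)$. For projective $S$ it is the group
considered in \cite{EK}; see \cite[Remark~2.4]{EK}. By the formalism of Galois
categories \cite[V.6]{SGA1}, Theorem~\ref{thm:main} amounts to the next statement.

\begin{Theorem}\label{thm:reformulation}
Let $Y\subset X$ be a closed subscheme transversal to $D$. Restriction defines a
functor $\Rev^D(X)\to\Rev^D(Y)$.
\begin{enumerate}
\item Under $\Lef(X,Y)$, this functor is fully faithful.
\item Under $\Leff(X,Y)$, it is an equivalence, provided that $Y$ meets every
nonzero effective divisor on $X$.
\end{enumerate}
\end{Theorem}

Here are the facts that we quote.

\begin{Theorem}\label{thm:classical}
Let $Z$ be a noetherian scheme.
\begin{enumerate}
\item\label{nil} \textup{(\cite[I.8.3]{SGA1})} If $Z_0\subset Z$ is defined by a
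nilpotent ideal, then $\RevEt(Z)\to\RevEt(Z_0)$ is an equivalence.
\item\label{purity} \textup{(\cite[I.10, X.3]{SGA1})} Let $Z'\subset Z$ be open and
dense. If $Z$ is normal, then $\RevEt(Z)\to\RevEt(Z')$ is fully faithful. If $Z$ is
regular, then a covering of $Z'$ extends to $Z$ if and only if it is unramified
over $\cO_{Z,\xi}$ for all $\xi\in Z\setminus Z'$ of codimension one in $Z$.
\item\label{kummer} \textup{(\cite[II.7.7]{Neu})} Let $K$ be the fraction field of
a strictly henselian discrete valuation ring with uniformizer $t$. A finite tamely
ramified field extension of $K$ with ramification index $e$ is isomorphic to
$K(t^{1/e})$.
\end{enumerate}
\end{Theorem}

Part \ref{kummer} gives Abhyankar's lemma in the form we need.

\begin{Lemma}\label{lem:abhyankar}
Let $A\subset B$ be an extension of discrete valuation rings, with fraction fields
$K\subset L$. Assume that its ramification index $n$ is invertible in $A$ and that
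its residue field extension is separable. For a finite \'etale $K$-algebra $M$, the
algebra $M\otimes_KL$ is unramified over $B$ if and only if $M$ is tamely ramified
over $A$ with indices dividing $n$.
\end{Lemma}

\begin{proof}
Passing to compatible strict henselizations changes neither the hypotheses nor the
two conditions. So assume that $A$ and $B$ are strictly henselian and that $M$ is a
field. The first condition now says that $M\otimes_KL$ is a product of copies of
$L$. If this holds, then $M$ embeds in $L$ over $K$, so its ramification index
divides $n$ and its residue field extension is separable. Conversely, let
$M=K(t^{1/e})$ with $e\mid n$. The units of $B$ are $n$-th powers, so $t$ is an
$n$-th power in $L$. As $L$ contains the $n$-th roots of unity, $M\otimes_KL$
splits.
\end{proof}

\section{Tame coverings as equivariant \'etale coverings}\label{sec:equivariant}

Fix $n\ge 1$ invertible in $k$. Inside the ring of Laurent polynomials in
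$z_1,\dots,z_r$ over the function field of $X$, consider the $\Z^r$-graded
$\cO_X$-algebra
\[
  \cR=\bigoplus_{a\in\Z^r}\cR_a,\qquad
  \cR_a=\cO_X\Bigl(\sum_i\lfloor a_i/n\rfloor D_i\Bigr)\,z^a .
\]
Each $\cR_a$ is a line bundle, and $\cR_0=\cO_X$. On an open set where each $D_i$
has an equation $t_i$, put $u_i=z_i^n/t_i$. If $a=nb+c$ with $0\le c_i<n$, then
$u^bz^c$ is a basis of $\cR_a$. Hence, on this open set,
\begin{equation}\label{eq:local}
  \cR=\cO_X[u_1^{\pm1},\dots,u_r^{\pm1}][z_1,\dots,z_r]\big/
  (z_1^n-u_1t_1,\dots,z_r^n-u_rt_r).
\end{equation}
The scheme $T=\bSpec\cR$ is flat and of finite type over $X$, and the grading gives
an action of $G=\mathbb{G}_{m,k}^r$ on it. For a subscheme $S\subset X$ we write
$T_S=T\times_XS$. Off $D$ we have $\cR=\cO_X[z_1^{\pm1},\dots,z_r^{\pm1}]$, so
$T_{S^\circ}=S^\circ\times G$.

\begin{Lemma}\label{lem:regular}
Let $S$ be transversal to $D$. Then $T_S$ is regular and $T_{S^\circ}$ is dense in
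it. The points of codimension one of $T_S$ outside $T_{S^\circ}$ correspond
bijectively to the generic points of $D\cap S$. If $\xi$ corresponds to $\eta$,
then $\cO_{S,\eta}\subset\cO_{T_S,\xi}$ has ramification index $n$ and purely
transcendental residue field extension.
\end{Lemma}

\begin{proof}
Let $w\in T_S$ lie over $s\in S$. Number the $D_i$ so that $D_1,\dots,D_l$ are
those through $s$, and take $t_i=1$ for $i>l$. By \eqref{eq:local}, the functions
$z_1,\dots,z_l$ vanish at $w$, and $\cO_{T_S,w}/(z_1,\dots,z_l)$ is a local ring of
\[
  \bigl(\cO_{S,s}/(t_1,\dots,t_l)\bigr)
  [u_1^{\pm1},\dots,u_l^{\pm1},z_{l+1}^{\pm1},\dots,z_r^{\pm1}].
\]
So this quotient is regular. Its dimension is $\dim\cO_{T_S,w}-l$, because the
elements $z_i^n=u_it_i$, $i\le l$, form a regular sequence by flatness. Therefore
$\cO_{T_S,w}$ is regular.

By flatness again, $T_{S^\circ}$ is dense, and the points of codimension one
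outside it are the generic points of the fibers over the generic points $\eta$ of
$D\cap S$. At $s=\eta$ we have $l=1$, and $t_1$ is a uniformizer. The fiber is then
irreducible, and its generic point has uniformizer $z_1$ and residue field
$k(\eta)(u_1,z_2,\dots,z_r)$.
\end{proof}

\begin{Definition}\label{defn:C}
For any subscheme $S\subset X$, let $\cC_n(S)$ be the category of $G$-equivariant
coverings of $T_S$. Its objects can be described in two ways.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{cocycle} An object is a covering of $T_S$ with an isomorphism between
its pullbacks to $G\times T_S$ by the action and by the projection, satisfying the
cocycle identity on $G\times G\times T_S$.
\item\label{graded} An object is the spectrum of a $\Z^r$-graded $\cR|_S$-algebra
$\cA=\bigoplus_a\cA_a$ which is finite and \'etale over $\cR|_S$.
\end{enumerate}
Morphisms respect the isomorphisms in \ref{cocycle}, or equivalently the gradings
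in \ref{graded}.
\end{Definition}

A graded algebra $\cA$ over $\cO_{S^\circ}[z_1^{\pm1},\dots,z_r^{\pm1}]$ equals
$\cA_0[z_1^{\pm1},\dots,z_r^{\pm1}]$. Thus $V\mapsto V\times G$ identifies
$\RevEt(S^\circ)$ with $\cC_n(S^\circ)$, compatibly with restriction to subschemes.

\begin{Proposition}\label{prop:dictionary}
Let $S$ be transversal to $D$. Then restriction
$\cC_n(S)\to\cC_n(S^\circ)=\RevEt(S^\circ)$ induces an equivalence
$\cC_n(S)\simeq\Rev^D_n(S)$.
\end{Proposition}

\begin{proof}
The schemes $T_S$, $G\times T_S$ and $G\times G\times T_S$ are regular by
Lemma~\ref{lem:regular}. Apply the first assertion of
Theorem~\ref{thm:classical}\,\ref{purity} to them. It shows that morphisms between
coverings of $T_S$, and equivariant structures on such coverings, extend uniquely
from $T_{S^\circ}$ to $T_S$. So our functor is fully faithful, and $V$ lies in its
essential image exactly when $V\times G$ extends to a covering of $T_S$. By the
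second assertion, this means that $V\times G$ is unramified at the points $\xi$ of
Lemma~\ref{lem:regular}. By Lemma~\ref{lem:abhyankar}, it means that
$V\in\Rev^D_n(S)$.
\end{proof}

\section{Lifting equivariant coverings}\label{sec:lifting}

In this section $Y$ is an arbitrary closed subscheme of $X$.

\begin{Proposition}\label{prop:lifting}
Let $n\ge1$ be invertible in $k$.
\begin{enumerate}
\item\label{lift-a} Under $\Lef(X,Y)$, restriction $\cC_n(X)\to\cC_n(Y)$ is fully
faithful.
\item\label{lift-b} Under $\Leff(X,Y)$, every object of $\cC_n(Y)$ extends to an
object of $\cC_n(U)$ for some open set $U\supset Y$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Each description in Definition~\ref{defn:C} gives one observation.

First, \emph{$\cC_n(Y_m)\to\cC_n(Y)$ is an equivalence for all $m$.} This is
Theorem~\ref{thm:classical}\,\ref{nil}, applied to $T_{Y_m}$, $G\times T_{Y_m}$ and
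$G\times G\times T_{Y_m}$.

Second, \emph{the homogeneous pieces $\cA_a$ of an object of $\cC_n(S)$ are vector
bundles on $S$.} They are flat, being direct summands of the flat $\cO_S$-module
$\cA$. They are coherent, because locally $\cA$ is generated as a module over
$\cR|_S$ by finitely many homogeneous elements, and the pieces of $\cR$ are line
bundles.

\medskip

\ref{lift-a} Let $\cA$ and $\cA'$ be the graded algebras of two objects of
$\cC_n(X)$. A morphism $\cA|_Y\to\cA'|_Y$ lifts uniquely to a compatible system of
morphisms $\cA|_{Y_m}\to\cA'|_{Y_m}$. By \eqref{eq:lef}, its part of degree $a$
comes from a unique map $f_a\colon\cA_a\to\cA'_a$. That $\bigoplus_a f_a$ is a
homomorphism of $\cR$-algebras is a collection of equalities between maps of vector
bundles. These hold on every $Y_m$, hence on $X$ by \eqref{eq:lef}.

\medskip

\ref{lift-b} Lift the given object to a compatible system of graded algebras
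$\cB^{(m)}$ on the $Y_m$. For each $a$, the system $\cB_a=(\cB^{(m)}_a)_m$ is a
vector bundle on $X_Y$. Since the $u_i$ in \eqref{eq:local} are units,
multiplication gives isomorphisms
\[
  \cR_{nb}|_{X_Y}\otimes\cB_c\xrightarrow{\ \sim\ }\cB_{nb+c}
  \qquad(b,c\in\Z^r).
\]
By $\Leff(X,Y)$, the finitely many $\cB_c$ with $0\le c_i<n$ extend to vector
bundles on a common open set $U\supset Y$. Hence every $\cB_a$ extends to a vector
bundle $\cA_a$ on this same $U$. By \eqref{eq:lef}, the multiplication and the
structure map of the $\cB^{(m)}$ extend uniquely to maps
\[
  \cA_a\otimes\cA_{a'}\to\cA_{a+a'},\qquad \cR_a|_U\to\cA_a .
\]
By \eqref{eq:lef} again, these make $\cA=\bigoplus_a\cA_a$ a commutative graded
$\cR|_U$-algebra, with $\cA|_{Y_m}=\cB^{(m)}$. It is finite over $\cR|_U$: as the
$u_i$ are units, it is generated as a module by the $\cA_c$ with $0\le c_i<n$.

It remains to shrink $U$ so that $g\colon\bSpec\cA\to T_U$ becomes \'etale. We know
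that $g$ is \'etale after base change to each $T_{Y_m}$. A finite module over a
noetherian local ring is flat if it is flat modulo every power of some proper ideal
\cite[Thm.~22.3]{Mat}. So $g$ is flat at all points over $T_Y$. Its fibers there
are \'etale, so $g$ is \'etale at these points.

Let $F\subset T_U$ be the image of the locus where $g$ is not \'etale. It is closed
because $g$ is finite, and $G$-stable because $g$ is equivariant. As $G$ is smooth,
the radical ideal $\cJ\subset\cR|_U$ of $F$ is also $G$-stable, that is,
homogeneous. Since $F$ misses $T_Y$, we have $\cJ+\cI\cR=\cR$ on $U$. In degree
zero this reads $\cJ_0+\cI=\cO_U$. Thus $U'=U\setminus V(\cJ_0)$ contains $Y$. On
$U'$ we have $\cJ=\cR$, so $g$ is \'etale over $T_{U'}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove Theorem~\ref{thm:reformulation}. Any two tame coverings lie in a common
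$\Rev^D_n$, so it suffices to work with a fixed $n$ invertible in $k$.

By Proposition~\ref{prop:dictionary}, applied to $X$ and to $Y$, restriction from
$X^\circ$ to $Y^\circ$ takes $\Rev^D_n(X)$ into $\Rev^D_n(Y)$, and the resulting
functor is identified with $\cC_n(X)\to\cC_n(Y)$. Part (a) is therefore
Proposition~\ref{prop:lifting}\,\ref{lift-a}.

For (b), let $W\in\Rev^D_n(Y)$. By Propositions~\ref{prop:dictionary}
and~\ref{prop:lifting}\,\ref{lift-b}, it is the restriction of some
$V\in\Rev^D_n(U)$, with $U\supset Y$ open. The set $U$ contains every point of
codimension one of $X$, since the closure of such a point meets $Y$. By
Theorem~\ref{thm:classical}\,\ref{purity}, $V$ extends to a covering of $X^\circ$.
The extension is tame, because $U$ contains the generic points of $D$. So the
functor is essentially surjective, and by (a) it is an equivalence. \qed

\section{Comments}\label{sec:comments}

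Transversality is the hypothesis announced in the abstract of \cite{EK}, and it is
what the lifting theorem used there requires \cite[Thm.~3.4\,(b)]{EK}. The
statement of \cite[Thm.~1.1]{EK} asks only that $D\cap Y$ be a strict normal
crossings divisor on $Y$. Read literally this is weaker, and we record what remains
true under that reading.

\begin{Remark}
Part (a) of Theorem~\ref{thm:main} holds whenever $Y$ is regular and the scheme
$D\cap Y$ is a reduced divisor on $Y$. Indeed, $Y$ is then transversal to $D$ at
its points of codimension at most one, so the proof of Lemma~\ref{lem:regular}
shows that $T_Y$ is regular in codimension one. By \eqref{eq:local}, $T_Y$ is
locally finite and flat over a regular scheme, hence Cohen--Macaulay. So it is
normal. The proof of Proposition~\ref{prop:dictionary} then shows that
$\cC_n(Y)\to\RevEt(Y^\circ)$ is fully faithful and takes values in tame coverings.
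This is all that the proof of (a) uses about $Y$, apart from $\Lef(X,Y)$.
\end{Remark}

\begin{Remark}
Part (b) is false under that reading. Let $X=\mathbb{P}^3_{\mathbb{C}}$, let $D$ be
a smooth quadric and let $Y$ be a tangent plane. Then $D\cap Y$ consists of two
distinct lines, so it is a reduced strict normal crossings divisor on $Y$. But
$Y^\circ\cong\mathbb{A}^1\times\mathbb{G}_m$ has fundamental group $\widehat{\Z}$,
whereas $X^\circ$ has fundamental group $\Z/2$. If $D\cap Y$ is not required to be
reduced, even (a) fails: take a smooth conic and a tangent line in
$\mathbb{P}^2_{\mathbb{C}}$.
\end{Remark}

\begin{thebibliography}{SGA2}

\bibitem[AGV]{AGV} D.~Abramovich, T.~Graber and A.~Vistoli, \emph{Gromov--Witten
theory of Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008), 1337--1398.

\bibitem[Bor]{Bor} N.~Borne, \emph{Sur les repr\'esentations du groupe fondamental
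d'une vari\'et\'e priv\'ee d'un diviseur \`a croisements normaux simples}, Indiana
Univ. Math. J. \textbf{58} (2009), 137--180; arXiv:0704.1236.

\bibitem[BV]{BV} N.~Borne and A.~Vistoli, \emph{Parabolic sheaves on logarithmic
schemes}, Adv. Math. \textbf{231} (2012), 1327--1363; arXiv:1001.0466.

\bibitem[Cad]{Cad} C.~Cadman, \emph{Using stacks to impose tangency conditions on
curves}, Amer. J. Math. \textbf{129} (2007), 405--427.

\bibitem[Dem]{Dem} M.~Demazure, \emph{Anneaux gradu\'es normaux}, in: Introduction
\`a la th\'eorie des singularit\'es II, Travaux en Cours \textbf{37}, Hermann,
1988, 35--68.

\bibitem[EK]{EK} H.~Esnault and L.~Kindler, \emph{Lefschetz theorems for tamely
ramified coverings}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5071--5080.
Our references are to arXiv:1509.08160; we have not consulted the journal version
or its erratum.

\bibitem[GM]{GM} A.~Grothendieck and J.~P.~Murre, \emph{The tame fundamental group
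of a formal neighbourhood of a divisor with normal crossings on a scheme}, Lecture
Notes in Math. \textbf{208}, Springer, 1971.

\bibitem[LO]{LO} M.~Lieblich and M.~Olsson, \emph{Generators and relations for the
\'etale fundamental group}, Pure Appl. Math. Q. \textbf{6} (2010), 209--243;
arXiv:math/0703139.

\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies
in Advanced Mathematics \textbf{8}, Cambridge University Press, 1986.

\bibitem[Neu]{Neu} J.~Neukirch, \emph{Algebraic number theory}, Grundlehren der
math. Wissenschaften \textbf{322}, Springer, 1999.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

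\end{thebibliography}

\end{document}
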